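\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Conditional Disclosure of Secrets:\\ A Short Proof of the Half-Rate Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scheme for conditional disclosure of secrets (CDS) lets Alice and Bob reveal a shared secret to Carol exactly when their separate inputs satisfy a given predicate. Li and Sun determined the predicates for which the capacity takes its largest value, $1/2$. We give a short proof of their theorem. The converse, originally a sequence of five lemmas, becomes a telescoping sum based on two one-line inequalities. The same lines give an explicit gap below $1/2$, valid for all linear and non-linear schemes. For the smallest instance of capacity below $1/2$, they give the bound $5/12$, which Li and Sun found by computer.
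\end{abstract}

\section{Introduction}
Perfect security, in the sense of Shannon \cite{Shannon}, asks that an observation be statistically independent of a secret. Conditional disclosure of secrets (CDS), introduced by Gertner, Ishai, Kushilevitz and Malkin \cite{GIKM}, makes this requirement depend on inputs held by two parties. Alice knows $x$, Bob knows $y$, and they share a secret $S$ and a noise variable $Z$. Each sends one signal to Carol. The two signals must determine $S$ when $f(x,y)=1$ and be independent of $S$ when $f(x,y)=0$.

Li and Sun \cite{LS} studied the capacity of this problem, that is, the best ratio of secret length to total signal length for a fixed $f$. Apart from degenerate cases the capacity is at most $1/2$. Their main theorem \cite[Theorem 1]{LS} gives a condition on the graph of $f$ that is necessary and sufficient for equality.\footnote{All references to statements in \cite{LS} are to the arXiv version of February 2020.} The purpose of this paper is to prove that theorem more simply.

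\subsection{Motivation}
Sufficiency follows from a short linear code, so the work lies in the converse. Since capacity is a supremum, a converse has to exclude rates that tend to $1/2$ as well as rate exactly $1/2$. The proof written in \cite{LS} treats the exact case, and Remark 1 there explains that a quantitative version is omitted, in part because it would be longer. For a six-vertex instance, Remark 3 there reports that the method yields the bound $11/24$, or $3/7$ after further refinement. It also reports a computer-generated bound of $5/12$, for which the authors had no proof by hand. We will see that one argument, shorter than the one for the exact case, gives both a general gap and the value $5/12$.

\subsection{Comparison to Previous Approach}
The converse in \cite{LS} supposes that the signals are exactly as long as the secret and derives the structure of the whole scheme.
\begin{itemize}
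\item It computes the entropy, given $S$, of one signal, of a qualified edge, and of every subset of a qualified component (noise alignment, Lemmas 1--3).
\item It then computes the entropy of an unqualified edge and bounds that of the ends of an unqualified path (signal alignment, Lemmas 4--5). This leads to a contradiction.
\end{itemize}
Later extremal results on secure storage and on noise rates \cite{LSstorage,LiNoise,LiKey} follow the same plan, and we know of no shorter proof in the literature. The explicit gap obtained in \cite{LSlinear} applies to linear schemes only.

Our converse does not determine the structure of the scheme.
\begin{itemize}
\item We fix one signal $u$ and follow the information about $S$ that it adds to a second, moving signal $v$.
\item Each step is an upper bound that involves at most three signals and holds at every rate. Neither the exact entropy of a signal nor the joint entropy of a component is needed.
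\end{itemize}

\subsection{Main Contribution and Technique}
The proof rests on splitting the uncertainty of $u$ given $v$ into two parts,
\begin{equation}
H(u|v) = \underbrace{I(S;u|v)}_{\text{leakage}} + \underbrace{H(u|v,S)}_{\text{residual noise}}. \label{eq:split}
\end{equation}
Both parts vanish at $v=u$. When $v$ crosses a qualified edge, the residual noise grows by at most the excess of the signal length over the secret length. When $v$ crosses an unqualified edge, the leakage grows by at most the residual noise. Adding these increments proves the converse.

Our contribution is the second of these steps and its use in a telescoping sum. The first step is a quantitative, pairwise form of the noise alignment in \cite{LS}. It combines the standard triangle inequality for conditional entropy with an identity used in secret sharing since Capocelli, De Santis, Gargano and Vaccaro \cite{CDGV}. Summing entropy inequalities along a path to stay below half rate is familiar from index coding \cite{BKL,MCJ}. The achievable scheme is due to Li and Sun \cite{LS}, and we write it with the coefficients on the secret, as they do in \cite{LSlinear,LSstorage}. No result of these papers is assumed in the proof.

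\section{Problem Statement}\label{sec:model}
We use the model of \cite{LS}. Let $f:\mathcal{I}\to\{0,1\}$, where $\mathcal{I}\subset\{1,\dots,X\}\times\{1,\dots,Y\}$. The secret $S$ is uniform on $\mathbb{F}_p^{L}$. The noise $Z$ is independent of $S$ and uniform on $\mathbb{F}_p^{L_Z}$, with $L_Z$ unrestricted. On inputs $x$ and $y$, Alice sends $A_x$ and Bob sends $B_y$. These signals are arbitrary functions of $(S,Z)$, consisting of $L_{A_x}$ and $L_{B_y}$ symbols of $\mathbb{F}_p$. Logarithms are to base $p$. A CDS scheme must satisfy, for every $(x,y)\in\mathcal{I}$,
\begin{align}
&\text{(Correctness)} && I(S;A_x,B_y)=L \quad\text{if } f(x,y)=1, \label{eq:dec}\\
&\text{(Security)} && I(S;A_x,B_y)=0 \quad\text{if } f(x,y)=0. \label{eq:sec}
\end{align}
The capacity region is the closure of the set of tuples $(L/L_{A_1},\dots,L/L_{B_Y})$ attained by CDS schemes. The capacity $C$ is the supremum of $r/2$ over the points $(r,\dots,r)$ of this region.

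For a given scheme, let $N$ be the length of its longest signal, so that $L/N$ is the smallest coordinate of its tuple. An upper bound on the smallest coordinate passes to the closure. Hence, for any constant $r_0$,
\begin{equation}
L/N\le r_0 \text{ for all schemes} \quad\Longrightarrow\quad C\le r_0/2. \label{eq:closure}
\end{equation}

\subsection{Graph Representation of $f(x,y)$}
The graph $G_f$ has the signals as its vertex set $V$, and an edge $\{A_x,B_y\}$ for each $(x,y)\in\mathcal{I}$. This edge is {\em qualified} if $f(x,y)=1$ and {\em unqualified} otherwise. A path is qualified (unqualified) if all of its edges are.

\begin{definition}[Qualified Component and Distance]
Group together the vertices that are joined by qualified paths. The subgraphs of $G_f$ induced by these groups are the {\em qualified components}. For $u,v$ in the same qualified component, $d(u,v)$ is the least number of edges in a qualified path from $u$ to $v$.
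\end{definition}

\begin{definition}[Internal Qualified Edge]
A qualified edge is {\em internal} to an unqualified path if both of its ends lie on that path.
\end{definition}

\begin{definition}[Non-degenerate Instance]
An instance is {\em non-degenerate} if every vertex lies on an unqualified edge.
\end{definition}

As in \cite{LS}, all instances are assumed to be non-degenerate and to have at least one qualified edge.

\section{Results}
The first sentence of the following theorem is the characterization of Li and Sun. The bound (\ref{eq:gap}) is the form in which we prove its converse.

\begin{theorem}\label{thm:main}
A CDS instance has $C=1/2$ if and only if no qualified component contains an unqualified path with an internal qualified edge. Moreover, if $(v_0,v_1,\dots,v_m)$ is an unqualified path within a qualified component and $\{v_0,v_m\}$ is a qualified edge, then
\begin{equation}
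C\le \frac{K}{2(K+1)}<\frac12, \qquad\text{where } K=\sum_{i=1}^{m-1}d(v_0,v_i). \label{eq:gap}
\end{equation}
\end{theorem}

Section \ref{sec:proof} contains the proof. We first look at one instance on each side of the condition.

\begin{example}
Let the qualified edges be $\{A_3,B_3\}$ and those of the path $(A_1,B_1,A_2,B_2)$. Let the unqualified edges be $\{A_1,B_2\}$, $\{A_2,B_3\}$ and $\{A_3,B_1\}$. The only unqualified path within a qualified component is the edge $\{A_1,B_2\}$, so $C=1/2$. Over $\mathbb{F}_3$ we may take
\[
A_1=B_2=Z_1,\quad B_1=S+Z_1,\quad A_2=2S+Z_1,\quad A_3=Z_2,\quad B_3=S+Z_2.
\]
\end{example}

\begin{example}\label{ex:six}
In the six-vertex instance of \cite[Example 2]{LS}, the qualified edges form the path $(A_1,B_1,A_2,B_2,A_3,B_3)$, and $(B_2,A_1,B_3,A_2)$ is an unqualified path whose ends form a qualified edge. Here
\[
K=d(B_2,A_1)+d(B_2,B_3)=3+2=5, \qquad\text{so}\qquad C\le 5/12.
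\]
According to the computation reported in \cite[Remark 3]{LS}, this is the best bound that Shannon-type inequalities can give for this instance.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Consider any scheme. Every signal $w$ lies on an unqualified edge, so $I(S;w)=0$ by (\ref{eq:sec}), and therefore $I(S;v|w)=I(S;v,w)$. Thus (\ref{eq:dec}) and (\ref{eq:sec}) become
\begin{equation}
I(S;v|w)=\begin{cases} L & \text{if $\{v,w\}$ is qualified},\\ 0 & \text{if $\{v,w\}$ is unqualified}.\end{cases} \label{eq:edge}
\end{equation}

\subsection{Only if part}

\begin{lemma}[Crossing an Edge]\label{lemma:step}
For any signal $u$ and any edge $\{v,w\}$,
\begin{align}
H(u|w,S)&\le H(u|v,S)+(N-L) &&\text{if $\{v,w\}$ is qualified}, \label{eq:noise}\\
I(S;u|w)&\le I(S;u|v)+H(u|v,S) &&\text{if $\{v,w\}$ is unqualified}. \label{eq:leak}
\end{align}
\end{lemma}

{\it Proof:} In both cases we adjoin $v$ to $u$ and apply the chain rule. For a qualified edge, (\ref{eq:split}) and (\ref{eq:edge}) give $H(v|w,S)=H(v|w)-L\le N-L$, so
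\[
H(u|w,S)\le H(v|w,S)+H(u|v,w,S)\le (N-L)+H(u|v,S).
\]
For an unqualified edge,
\[
I(S;u|w)\le I(S;v|w)+I(S;u|v,w)\overset{(\ref{eq:edge})}{\le} 0+H(u|v)\overset{(\ref{eq:split})}{=}I(S;u|v)+H(u|v,S).
\]
\hfill\QED

Suppose that a qualified component contains an unqualified path with an internal qualified edge. The part of the path between the ends of that edge is a path $(v_0,\dots,v_m)$ as in Theorem~\ref{thm:main}, so it suffices to prove (\ref{eq:gap}). Put $u=v_0$. Starting from $H(u|u,S)=0$ and applying (\ref{eq:noise}) along a shortest qualified path from $u$ to $v_i$, we get
\begin{equation}
H(u|v_i,S)\le d(u,v_i)\,(N-L). \label{eq:dist}
\end{equation}
Starting from $I(S;u|v_0)=0$ and applying (\ref{eq:leak}) along the unqualified path, we get
\begin{equation}
L\overset{(\ref{eq:edge})}{=}I(S;u|v_m)\overset{(\ref{eq:leak})}{\le}\sum_{i=0}^{m-1}H(u|v_i,S)\overset{(\ref{eq:dist})}{\le}K(N-L). \label{eq:sum}
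\end{equation}
Thus every scheme has $L/N\le K/(K+1)$, and (\ref{eq:gap}) follows from (\ref{eq:closure}). \hfill\QED

\subsection{If part}
Any qualified edge $\{v,w\}$ gives $L=I(S;v|w)\le H(v)\le N$, so $C\le 1/2$. It remains to give a scheme with $N=L$ when the condition of the theorem holds.

Choose $L$ with $p^L\ge|V|$ and identify $\mathbb{F}_p^L$ with the field $\mathbb{F}$ of $p^L$ elements. In each qualified component $Q$, group together the vertices that are joined by unqualified paths within $Q$, and label the groups by distinct elements of $\mathbb{F}$. Let $c_v$ be the label of the group of $v$. Give each $Q$ its own independent uniform noise $Z_Q\in\mathbb{F}$, and set
\begin{equation}
v=c_vS+Z_Q \qquad\text{for every vertex $v$ of $Q$}.
\end{equation}

The ends $v,w$ of a qualified edge lie in the same $Q$, and by the condition they lie in different groups. So $S=(v-w)/(c_v-c_w)$, and the scheme is correct.

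For an unqualified edge $\{v,w\}$, fix the value of $S$. If $v,w$ lie in the same $Q$, then they lie in the same group, so they are equal and uniform on $\mathbb{F}$. Otherwise their noises are independent, so $(v,w)$ is uniform on $\mathbb{F}^2$. In neither case does the distribution of $(v,w)$ depend on the value of $S$, and the scheme is secure. \hfill\QED

\begin{remark}
The proof also covers vanishing error and leakage. Suppose only that $H(S|v,w)\le\epsilon L$ on qualified edges and $I(S;v,w)\le\epsilon L$ on unqualified edges, with $\epsilon\to0$. (By Fano's inequality, the former holds if the probability of decoding error vanishes.) Put $L'=(1-2\epsilon)L$. Since $I(S;w)\le\epsilon L$, the two cases of (\ref{eq:edge}) become $I(S;v|w)\ge L'$ and $I(S;v|w)\le\epsilon L$. Then $L'\le N$, (\ref{eq:noise}) holds with $L'$ in place of $L$, and (\ref{eq:leak}) holds with an extra term $\epsilon L$. So (\ref{eq:sum}) becomes $L'\le K(N-L')+m\epsilon L$, and both upper bounds on $C$ are unchanged in the limit.
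\end{remark}

\begin{remark}
Like the proof in \cite{LS}, this one does not require $G_f$ to be bipartite. Take a qualified path $(w_1,w_2,w_3,w_4)$ and let the other three pairs be unqualified. The unqualified path $(w_2,w_4,w_1)$ has $K=2$, so (\ref{eq:sum}) gives $N\ge 3L/2$. This is the classical bound of \cite{CDGV} for secret sharing on a path with four vertices.
\end{remark}

\section{Conclusion}
The converse of the half-rate theorem follows by fixing one signal and moving a second one across the graph. The argument needs only the chain rule and the fact that conditioning does not increase entropy, and it bounds the capacity away from $1/2$ by an amount that can be read from the graph. We do not claim that this bound is tight. For the instance of Example \ref{ex:six}, Li and Sun showed separately that the linear capacity is $2/5$ \cite[Theorem 2]{LS}. Where its capacity lies between $2/5$ and $5/12$ is, to our knowledge, still open.

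\begin{thebibliography}{10}

\bibitem{Shannon}
C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell System Technical Journal}, vol.~28, no.~4, pp. 656--715, 1949.

\bibitem{GIKM}
Y.~Gertner, Y.~Ishai, E.~Kushilevitz, and T.~Malkin, ``Protecting data privacy in private information retrieval schemes,'' in \emph{Proc. 30th ACM Symposium on Theory of Computing}, 1998, pp. 151--160.

\bibitem{LS}
Z.~Li and H.~Sun, ``Conditional disclosure of secrets: A noise and signal alignment approach,'' arXiv:2002.05691, 2020.

\bibitem{LSstorage}
Z.~Li and H.~Sun, ``On extremal rates of secure storage over graphs,'' arXiv:2204.06511, 2022.

\bibitem{LiNoise}
Z.~Li, S.~Qin, X.~Zhang, J.~Fan, H.~Chen, and G.~Caire, ``Graph-theoretic characterization of noise capacity of conditional disclosure of secrets,'' arXiv:2510.22671, 2025.

\bibitem{LiKey}
Z.~Li, ``On the extremal source key rates for secure storage over graphs,'' arXiv:2601.07340, 2026.

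\bibitem{LSlinear}
Z.~Li and H.~Sun, ``On the linear capacity of conditional disclosure of secrets,'' arXiv:2106.04483, 2021.

\bibitem{CDGV}
R.~M. Capocelli, A.~De~Santis, L.~Gargano, and U.~Vaccaro, ``On the size of shares for secret sharing schemes,'' \emph{Journal of Cryptology}, vol.~6, no.~3, pp. 157--167, 1993.

\bibitem{BKL}
A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Index coding via linear programming,'' arXiv:1004.1379, 2010.

\bibitem{MCJ}
H.~Maleki, V.~R. Cadambe, and S.~A. Jafar, ``Index coding -- An interference alignment perspective,'' \emph{IEEE Transactions on Information Theory}, vol.~60, no.~9, pp. 5402--5432, 2014.

\end{thebibliography}
\end{document}
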